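\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\sA}{\mathscr A}
\newcommand{\sN}{\mathscr N}
\newcommand{\sE}{\mathscr E}
\newcommand{\sI}{\mathscr I}
\newcommand{\tr}{\operatorname{tr}B}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Arbitrary functions and arbitrary drifts]{On the limiting behaviour of semigroup Besov seminorms:\\ arbitrary functions and arbitrary drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
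\subjclass[2020]{46E35, 35H10, 47D07, 47A35}

\begin{abstract}
We determine the limit as $s\to0^+$ of the Besov seminorms of a Kolmogorov-Fokker-Planck semigroup for every drift matrix $B$ and every measurable function. Buseghin, Garofalo and Tralli had treated the case $\tr\ge0$, $f\in L^p$. Outside $L^p$ the limit may involve non-constant values at infinity. In dimension $N\ge2$ this happens exactly when $p\lambda>\tr>0$, where $\lambda$ is the least real part of an eigenvalue of $B$. More generally, we prove that the Maz'ya-Shaposhnikova limit exists, and we compute it, for every Markov semigroup with a subinvariant measure and every map into a complete separable metric space. No integrability, heat kernel or mixing assumption is made. Examples show that neither subinvariance nor conservation of mass can be omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

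For $1\le p<\infty$ and $0<s<1$, let
\[
[f]_{s,p}^p=\int_{\RN}\int_{\RN}\frac{|f(x)-f(y)|^p}{|x-y|^{N+sp}}\,dx\,dy .
\]
Bourgain, Brezis and Mironescu \cite{BBM} showed that, after normalisation, this quantity recovers the Sobolev energy as $s\to1^-$. At the other endpoint, Maz'ya and Shaposhnikova \cite{MS} proved that
\begin{equation}\label{MS}
\lim_{s\to0^+}s\,[f]_{s,p}^p=\frac2p\,|\mathbb S^{N-1}|\,\|f\|_p^p
\end{equation}
whenever $f\in L^p$ and $[f]_{\sigma,p}<\infty$ for some $\sigma\in(0,1)$.

Buseghin, Garofalo and Tralli \cite{BGT} observed that \eqref{MS} can be expressed through the heat semigroup alone. They then replaced the Laplacian by one of the operators
\[
\sA u=\operatorname{tr}(Q\nabla^2u)+\langle BX,\nabla u\rangle ,\qquad X\in\RN ,
\]
of H\"ormander \cite{Ho}. Here $Q=Q^\star\ge0$ and $B$ are constant real matrices, and the hypoellipticity condition
\[
C(t)=\int_0^te^{rB}Qe^{rB^\star}dr>0,\qquad t>0,
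\]
is always assumed. The transition probability $P_t(X,dY)$ of $\sA$ is the Gaussian measure with mean $e^{tB}X$ and covariance $2C(t)$. Following \cite{GT}, one sets
\begin{equation}\label{sn}
\begin{split}
\sE_f(t)&=\int_{\RN}\int_{\RN}|f(X)-f(Y)|^p\,P_t(X,dY)\,dX,\\
\sN_{s,p}(f)^p&=\int_0^\infty\frac{\sE_f(t)}{t^{1+sp/2}}\,dt .
\end{split}
\end{equation}
The main result of \cite{BGT} states that, if $\tr\ge0$, $f\in L^p$ and $\sN_{\sigma,p}(f)<\infty$ for some $\sigma\in(0,1)$, then
\begin{equation}\label{BGT}
\lim_{s\to0^+}s\,\sN_{s,p}(f)^p=
\begin{cases}\frac4p\|f\|_p^p&\text{if }\tr=0,\\[1mm]
\frac2p\|f\|_p^p&\text{if }\tr>0.\end{cases}
\end{equation}

Similar formulas have since been found for Gaussian perimeters \cite{CCLP}, Riemannian manifolds \cite{CG} and Dunkl operators \cite{LW}. The work closest to ours is that of Pinamonti \cite{Pi}. He considers metric-valued maps in $L^p$, and kernels whose two marginals converge as $t\to\infty$ and whose mass escapes from bounded rectangles. He proves that the limit is then the $L^p$ energy weighted by the sum of the limiting marginals, and this contains \eqref{BGT}. Functions outside $L^p$ are studied in \cite{DFPV}, \cite{CG}, \cite{DFP} and \cite{Pi} through energies localised to a bounded set. The formulas there assume that a mass, or a law, of the function at infinity exists. For localised energies some such assumption is needed, since the limit may fail to exist \cite{DFPV}.

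The purpose of this paper is to show that the global seminorm \eqref{sn} requires none of these hypotheses. We only ask that
\begin{equation}\label{H}
\int_0^1\frac{\sE_f(t)}{t^{1+\sigma p/2}}\,dt<\infty\quad\text{for some }\sigma>0 .
\end{equation}
This is no restriction, because if \eqref{H} fails then $\sN_{s,p}(f)=\infty$ for every $s>0$. We put
\[
\lambda=\min\{\Re\zeta\mid\zeta\text{ is an eigenvalue of }B\}.
\]
When $\lambda>0$, we denote by $\gamma$ the centred Gaussian measure with covariance $2\int_0^\infty e^{-tB}Qe^{-tB^\star}dt$. Our first main result is the following.

\begin{theorem}\label{T:drift}
Let $1\le p<\infty$, and let $f:\RN\to\R$ be a Borel function satisfying \eqref{H}.
\begin{itemize}
\item[(i)] If $\tr=0$, then, with both sides possibly infinite,
\[
\lim_{s\to0^+}s\,\sN_{s,p}(f)^p=\frac4p\inf_{c\in\R}\|f-c\|_p^p .
\]
\item[(ii)] If $\tr>0$, there is a function $\vf$, unique up to null sets, such that $f-\vf\in L^p$ and $\vf\circ e^{tB}=\vf$ a.e.\ for every $t>0$. The limit is finite, and is given as follows.
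\begin{itemize}
\item[(a)] If $N\ge2$ and $p\lambda\le\tr$, then $\vf$ is a constant $c$ and
\[
\lim_{s\to0^+}s\,\sN_{s,p}(f)^p=\frac2p\|f-c\|_p^p .
\]
\item[(b)] If $N=1$ or $p\lambda>\tr$, then
\[
\lim_{s\to0^+}s\,\sN_{s,p}(f)^p=\frac2p\int_{\RN}\int_{\RN}|f(X)-\vf(X+W)|^p\,\gamma(dW)\,dX .
\]
In this case there always exists a bounded smooth $f$, with $\sN_{s,p}(f)<\infty$ for all $0<s<1$, for which $\vf$ is not constant.
\end{itemize}
\item[(iii)] If $\tr<0$, then $\sN_{s,p}(f)=\infty$ for every $s>0$, unless $f$ is a.e.\ constant. If in \eqref{sn} one replaces $\sE_f(t)$ by $e^{t\tr}\sE_f(t)$, the limit is the one given by {\rm(ii)} for the pair $(Q,-B)$.
\end{itemize}
\end{theorem}

For $f\in L^p$ one has $c=0$ and $\vf=0$, and \eqref{BGT} follows. Case (b) cannot be seen within $L^p$. For instance, let $\sA=\Delta+\langle X,\nabla\rangle$ and $N\ge2$. If $p\le N$, a function with finite seminorm belongs to $L^p$ up to a constant. If $p>N$, it may have a non-constant angular profile $\vf$ at infinity, and the limit compares $f$ with the Gaussian translates of $\vf$. The exponent $\tr/\lambda$ is also the critical exponent found by Pansu \cite{Pa} for the first $L^p$-cohomology of the group $\RN\rtimes_B\R$, and our construction of $\vf$ is modelled on the boundary values of that theory. For the bounded harmonic functions of $\sA$, of which the Gaussian averages of a bounded $\vf$ are examples, see \cite{PZ}. When $\tr>0$ we also obtain the next term of the expansion, see Remark \ref{R:rate}.

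Part (i) will be deduced from a theorem on general semigroups, whose setting we now describe. Let $(M,\mu)$ be a $\sigma$-finite measure space. By a \emph{Markov semigroup} we mean a family of probability kernels $P_t(x,dy)$ on $M$, $t>0$, jointly measurable in $(t,x)$, with $P_{t+r}=P_tP_r$. We assume that $\mu$ is \emph{subinvariant}:
\begin{equation}\label{sub}
\mu P_t\le\mu,\qquad\text{where }\ \mu P_t(A)=\int_MP_t(x,A)\,d\mu(x).
\end{equation}
For the H\"ormander semigroups and Lebesgue measure one has $\mu P_t=e^{-t\tr}\mu$, so that \eqref{sub} means $\tr\ge0$. In general the measures $\mu P_t$ decrease as $t\to\infty$, to a limit $h\mu$ with $0\le h\le1$.

A measurable set $A$ is \emph{invariant} if $P_t\one_A=\one_A$ a.e.\ for every $t>0$. The invariant sets form a $\sigma$-algebra $\sI$. Let $M_+$ be the essential union of the invariant sets of finite measure, and let $M_0=M\setminus M_+$.

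Let $(Z,d)$ be a complete separable metric space. For a measurable map $f:M\to Z$ we put
\[
\sE_f(t)=\int_M\int_Md(f(x),f(y))^p\,P_t(x,dy)\,d\mu(x),
\]
and we define $\sN_{s,p}(f)$ as in \eqref{sn}. Given a probability kernel $\nu_x(dz)$ from $M$ to $Z$, we write
\[
g_\nu(x)=\int_Zd(f(x),z)^p\,\nu_x(dz).
\]
We call $\nu$ \emph{harmonic} on an invariant set $A$ if, for every $t>0$,
\[
\nu_x=\int_M\nu_y\,P_t(x,dy)\quad\text{for a.e. }x\in A .
\]
Finally, for $x\in M_+$ we denote by $\nu^+_x$ the conditional law of $f$ given $\sI$. Our second main result reads as follows.

\begin{theorem}\label{T:markov}
Let $1\le p<\infty$, let $P_t$ be a Markov semigroup satisfying \eqref{sub}, and let $f:M\to Z$ be a measurable map satisfying \eqref{H}. Then the following limit exists in $[0,\infty]$:
\begin{equation}\label{main}
\lim_{s\to0^+}s\,\sN_{s,p}(f)^p=\frac2p\left\{\inf_\nu\int_{M_0}(1+h)\,g_\nu\,d\mu+\int_{M_+}g_{\nu^+}\,d\mu\right\}.
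\end{equation}
The infimum is over the kernels $\nu$ which are harmonic on $M_0$. Up to null sets, there is at most one such kernel on $M_0$ for which the first integral is finite.
\end{theorem}

When this kernel exists, $\nu_x$ is the law of $f$ at infinity as seen from $x$. The point of the theorem is that its existence is a conclusion rather than a hypothesis. In the two most common situations the formula simplifies.

\begin{corollary}\label{C:main}
Keep the assumptions of Theorem \ref{T:markov}.
\begin{itemize}
\item[(i)] If $d(f,o)\in L^p$ for some $o\in Z$, then the infimum in \eqref{main} equals $\int_{M_0}(1+h)\,d(f,o)^p\,d\mu$.
\item[(ii)] Suppose that $\mu P_t=\mu$ for all $t$, and that every invariant set is null or has null complement. Then
\[
\lim_{s\to0^+}s\,\sN_{s,p}(f)^p=
\begin{cases}
\displaystyle\frac4p\inf_{c\in Z}\int_Md(f,c)^p\,d\mu&\text{if }\mu(M)=\infty,\\[3mm]
\displaystyle\frac2{p\,\mu(M)}\iint d(f(x),f(y))^p\,d\mu\,d\mu&\text{if }0<\mu(M)<\infty.
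\end{cases}
\]
\end{itemize}
\end{corollary}

The two constants in \eqref{BGT} are thus the extreme cases $h=1$ and $h=0$. Intermediate weights do occur: for $\sA=\partial_x^2+x\partial_x$ and $d\mu=(1+e^{x^2/2})dx$ one has $h=e^{x^2/2}/(1+e^{x^2/2})$. Part (ii) applies to all measurable maps on any connected, stochastically complete Riemannian manifold, with no curvature or Liouville assumption. It also applies to $\sA$ with its invariant Gaussian measure, when all eigenvalues of $B$ have negative real part. Unlike \cite{Pi}, we rely on the semigroup property throughout, and we do not treat localised energies.

The paper is organised as follows. Section \ref{S:prel} contains the facts on time averages of $P_t$ that replace the heat kernel bounds of \cite{BGT}. In Section \ref{S:markov} we prove Theorem \ref{T:markov} and Corollary \ref{C:main}, the main step being Lemma \ref{L:exist}. Theorem \ref{T:drift} is proved in Section \ref{S:drift}. In Section \ref{S:sharp} we show that the limit may fail to exist if \eqref{sub} is weakened by a factor arbitrarily close to $1$, or if the kernels lose mass. In the latter case it does exist for $f\in L^p$.

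\section{On the averages of the semigroup $P_t$}\label{S:prel}

In this section and the next we work in the setting of Theorem \ref{T:markov}. We write $P_tu(x)=\int u(y)P_t(x,dy)$, and $\mu\otimes P_t$ for the measure $\mu(dx)P_t(x,dy)$. By Jensen's inequality and \eqref{sub}, $P_t$ is a contraction of every $L^q$. Moreover,
\begin{equation}\label{hlim}
\int_MP_tg\,d\mu\ \searrow\ \int_Mhg\,d\mu\quad\text{as }t\to\infty,\qquad0\le g\in L^1 .
\end{equation}
A set $A$ is invariant if and only if, for every $t$, one has $\one_A(x)=\one_A(y)$ for $\mu\otimes P_t$-a.e.\ $(x,y)$. This shows that $\sI$ is a $\sigma$-algebra. It also shows that a function $u$ is $\sI$-measurable if and only if $u(x)=u(y)$ in the same sense.

Let $\mathscr P(Z)$ be the set of Borel probability measures on $Z$. Let $\mathscr L$ be the set of $1$-Lipschitz functions $\psi:Z\to[0,1]$, and put
\[
\beta(\nu,\nu')=\sup_{\psi\in\mathscr L}\Big|\int\psi\,d\nu-\int\psi\,d\nu'\Big| .
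\]
We use the standard facts that $\beta$ is a complete separable metric on $\mathscr P(Z)$ inducing weak convergence \cite[Chap.~11]{Du}, and that probability kernels from $M$ to $Z$ are the measurable maps from $M$ to $\mathscr P(Z)$. Since $M_+$ is a countable disjoint union of invariant sets of finite measure, the conditional law $\nu^+$ exists \cite[Chap.~10]{Du}. It is $\sI$-measurable, hence harmonic on $M_+$.

For $\ve>0$ consider the probability density $k_\ve(t)=\ve t^{-1-\ve}\one_{(1,\infty)}(t)$, and set
\[
\Pi_\ve=\int_0^\infty k_\ve(t)P_t\,dt,\qquad
I(\ve)=\int_0^\infty k_\ve(t)\sE_f(t)\,dt .
\]
Under \eqref{H}, the contribution of $(0,1)$ to $\sN_{s,p}(f)^p$ is bounded for $s\le\sigma$. Therefore
\begin{equation}\label{reduce}
s\,\sN_{s,p}(f)^p=\frac2p\,I\Big(\frac{sp}2\Big)+O(s)\quad\text{as }s\to0^+ .
\end{equation}
The probability kernels $\Pi_\ve$ commute with each other and with every $P_r$. Since
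\[
\int_0^\infty|k_\ve(t-r)-k_\ve(t)|\,dt=2\big(1-(1+r)^{-\ve}\big)\le2\ve r,
\]
we have, both in the norm of $L^2$ and in the supremum norm,
\begin{equation}\label{shift}
\|P_r\Pi_\ve u-\Pi_\ve u\|\le2\ve r\|u\| .
\end{equation}

The next result is a form of the mean ergodic theorem, see \cite{Kr}. We include the short proof.

\begin{proposition}\label{P:erg}
The space $\mathscr F=\{u\in L^2\mid P_tu=u\text{ for all }t>0\}$ consists of the $\sI$-measurable functions in $L^2$, and these vanish a.e.\ on $M_0$. As $\ve\to0^+$, both $\Pi_\ve$ and its adjoint $\Pi_\ve^\star$ converge strongly in $L^2$ to the orthogonal projection onto $\mathscr F$.
\end{proposition}

\begin{proof}
If $u\in\mathscr F$, then
\[
\int|u(x)-u(y)|^2\,d(\mu\otimes P_t)=\int u^2\,d\mu+\int P_t(u^2)\,d\mu-2\int u\,P_tu\,d\mu\le0 .
\]
Hence $u$ is $\sI$-measurable. The converse is clear. The sets $\{|u|>\delta\}$ are then invariant and of finite measure, so $u=0$ a.e.\ on $M_0$.

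A contraction of a Hilbert space and its adjoint have the same fixed vectors. It follows that $\Pi_\ve$ and $\Pi_\ve^\star$ are the identity on $\mathscr F$. It also follows that $\mathscr F^\perp$ is the closed span of the vectors $u-P_ru$, as well as that of the vectors $u-P_r^\star u$. By \eqref{shift}, $\Pi_\ve$ tends to zero on the former and $\Pi_\ve^\star$ on the latter.
\end{proof}

We shall need a uniform version of this convergence.

\begin{lemma}\label{L:escape}
Assume $\mu(M_+)=0$. If $\mu(K)<\infty$ and $C>0$, then
\[
\lim_{\ve\to0^+}\ \sup\Big\{\int_K\Pi_\ve w\,d\mu\ \Big|\ 0\le w\le1,\ \int_Mw^p\,d\mu\le C\Big\}=0 .
\]
\end{lemma}

\begin{proof}
For $\delta>0$ we have $w\le\delta+\one_{\{w>\delta\}}$ and $\mu(\{w>\delta\})\le C\delta^{-p}$. Thus
\[
\int_K\Pi_\ve w\,d\mu\le\delta\mu(K)+(C\delta^{-p})^{1/2}\,\|\Pi_\ve^\star\one_K\|_2 .
\]
Since $\mathscr F=\{0\}$, the last norm tends to zero by Proposition \ref{P:erg}. We conclude by letting $\delta\to0$.
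\end{proof}

We close the section with a coupling. Let $\nu$ be harmonic on $M$, and define
\[
m(dx,dz)=\mu(dx)\nu_x(dz),\qquad m_t(dx,dy,dz)=\mu(dx)P_t(x,dy)\nu_y(dz).
\]
By harmonicity, the $(x,z)$-marginal of $m_t$ is $m$. Its $(y,z)$-marginal is $(\mu P_t)(dy)\nu_y(dz)$, which is at most $m$. The average $m^\ve=\int k_\ve(t)m_t\,dt$ has the same two properties. We write
\begin{equation}\label{abD}
a=d(f(x),z),\qquad b=d(f(y),z),\qquad D=d(f(x),f(y)),
\end{equation}
so that $|a-b|\le D\le a+b$. Then
\begin{equation}\label{moments}
\int a^p\,dm_t=\int g_\nu\,d\mu,\qquad\int b^p\,dm_t=\int P_tg_\nu\,d\mu,\qquad\int D^p\,dm_t=\sE_f(t).
\end{equation}
If $g_\nu\in L^1$, the bound $|D-a|\le b$ and Minkowski's inequality give
\begin{equation}\label{mink}
\big|\sE_f(t)^{1/p}-\|g_\nu\|_1^{1/p}\big|\le\|P_tg_\nu\|_1^{1/p}.
\end{equation}

\section{Limiting behaviour for Markov semigroups: Proof of Theorem \ref{T:markov}}\label{S:markov}

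The proof rests on three lemmas. In the first we construct the law of $f$ at infinity. Let $\nu^\ve_x\in\mathscr P(Z)$ be the image of $\Pi_\ve(x,\cdot)$ under $f$, so that
\begin{equation}\label{Ig}
I(\ve)=\int_Mg_{\nu^\ve}\,d\mu .
\end{equation}
That limits of such averages are harmonic, if they exist, was observed on manifolds in \cite{CG}. Here we prove that they exist. No compactness is available in $Z$, and we use instead the commutativity of the kernels $\Pi_\ve$.

\begin{lemma}\label{L:exist}
Assume $\mu(M_+)=0$. If $\liminf_{\ve\to0^+}I(\ve)<\infty$, there is a harmonic kernel $\nu$ with $g_\nu\in L^1$. Any such kernel satisfies
\begin{equation}\label{conv}
\lim_{\ve\to0^+}\int_K\beta(\nu_x^\ve,\nu_x)\,d\mu(x)=0\quad\text{whenever }\mu(K)<\infty,
\end{equation}
and is therefore unique up to null sets.
\end{lemma}

\begin{proof}
Choose $\ve_n\to0$ with $I(\ve_n)\le C$, and write $\Pi_n$, $\nu^n$ for $\Pi_{\ve_n}$, $\nu^{\ve_n}$. The functions
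\[
w_n(x)=\int_M\min\{1,d(f(x),f(y))\}\,\Pi_n(x,dy)
\]
satisfy $0\le w_n\le1$ and, by Jensen's inequality, $\int w_n^p\,d\mu\le C$. Let $\psi\in\mathscr L$ and $u=\psi\circ f$. Then $|u-\Pi_nu|\le w_n$ everywhere. Since $\Pi_j\Pi_n=\Pi_n\Pi_j$, we have
\[
\Pi_ju-\Pi_nu=\Pi_j(u-\Pi_nu)-\Pi_n(u-\Pi_ju).
\]
Taking the supremum over $\psi$, we obtain
\[
\beta(\nu_x^j,\nu_x^n)\le\Pi_jw_n(x)+\Pi_nw_j(x),\qquad x\in M .
\]
By Lemma \ref{L:escape}, the integral of the right-hand side over any set of finite measure tends to zero as $j,n\to\infty$. Since $\mu$ is $\sigma$-finite, we can pass to a subsequence for which $\sum_n\beta(\nu^n_x,\nu^{n+1}_x)<\infty$ a.e. By completeness, there are a kernel $\nu$ and a null set $S$ such that $\nu_x^n\to\nu_x$ weakly for $x\notin S$.

The function $d(f(x),\cdot)^p$ is continuous and nonnegative, so $g_\nu\le\liminf g_{\nu^n}$ off $S$. By \eqref{Ig} and Fatou's lemma, $\int g_\nu\,d\mu\le C$.

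To see that $\nu$ is harmonic, fix $r>0$. By \eqref{sub}, a.e.\ $x$ satisfies $x\notin S$ and $P_r(x,S)=0$. For such $x$ and any $\psi\in\mathscr L$, the estimate \eqref{shift} gives
\[
\Big|\int_M\int_Z\psi\,d\nu^n_y\,P_r(x,dy)-\int_Z\psi\,d\nu_x^n\Big|\le2\ve_nr .
\]
Dominated convergence now yields $\int\nu_y\,P_r(x,dy)=\nu_x$.

Finally, let $\nu$ be any harmonic kernel with $g_\nu\in L^1$, and put
\[
w(y)=\int_Z\min\{1,d(f(y),z)\}\,\nu_y(dz).
\]
Then $0\le w\le1$ and $w^p\le g_\nu$. By Fubini's theorem, $\nu_x=\int\nu_y\,\Pi_\ve(x,dy)$ for a.e.\ $x$. Since $|\psi(f(y))-\int\psi\,d\nu_y|\le w(y)$ for all $\psi\in\mathscr L$, we get $\beta(\nu^\ve_x,\nu_x)\le\Pi_\ve w(x)$ a.e. Thus \eqref{conv} follows from Lemma \ref{L:escape}.
\end{proof}

The second lemma adapts the decoupling arguments of \cite{BGT} and \cite{Pi}. The value of $f$ at infinity is now a random point $z$, rather than a fixed one.

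\begin{lemma}\label{L:decouple}
Assume $\mu(M_+)=0$. If $\nu$ is harmonic and $g_\nu\in L^1$, then
\[
\lim_{\ve\to0^+}I(\ve)=\int_M(1+h)\,g_\nu\,d\mu .
\]
\end{lemma}

\begin{proof}
We use the notation \eqref{abD}. The mass of $k_\ve$ escapes to infinity as $\ve\to0^+$. Hence \eqref{moments} and \eqref{hlim} give
\[
\int(a^p+b^p)\,dm^\ve\longrightarrow\int_M(1+h)\,g_\nu\,d\mu,\qquad\text{while}\quad\int D^p\,dm^\ve=I(\ve).
\]
If $a\ge b$, then $|D-a|\le b$ and $D\le2a$, so that $|D^p-a^p|\le p(2a)^{p-1}b$. Also $b^p\le a^{p-1}b$. By symmetry, in all cases
\[
|D^p-a^p-b^p|\le(p2^{p-1}+1)\max\{a,b\}^{p-1}\min\{a,b\}.
\]
As $\int\max\{a,b\}^p\,dm^\ve\le2\|g_\nu\|_1$, by H\"older's inequality it suffices to prove that
\begin{equation}\label{minzero}
\lim_{\ve\to0^+}\int\min\{a,b\}^p\,dm^\ve=0 .
\end{equation}
Given $\eta>0$, choose a set $K$ of finite measure and $R>0$ such that
\[
\int_{G^c}d(f(x),z)^p\,dm<\eta,\qquad\text{where }G=\{(x,z)\mid x\in K,\ d(f(x),z)\le R\}.
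\]
We have
\[
\min\{a,b\}^p\le a^p\one_{G^c}(x,z)+b^p\one_{G^c}(y,z)+R^p\one_K(x)\one_K(y).
\]
Since the $(x,z)$- and $(y,z)$-marginals of $m^\ve$ are at most $m$, it follows that
\[
\int\min\{a,b\}^p\,dm^\ve\le2\eta+R^p\int_K\Pi_\ve\one_K\,d\mu .
\]
The last integral tends to zero by Proposition \ref{P:erg}. This proves \eqref{minzero}.
\end{proof}

\begin{lemma}\label{L:positive}
Assume $\mu(M_0)=0$. Then $\lim_{\ve\to0^+}I(\ve)=\int_Mg_{\nu^+}\,d\mu$ in $[0,\infty]$.
\end{lemma}

\begin{proof}
We use the coupling of Section \ref{S:prel} with $\nu=\nu^+$. Let $A$ be an invariant set of finite measure. Let $\pi_\ve$ be the image of $m^\ve$, restricted to $\{x\in A\}$, under $(x,y,z)\mapsto(f(x),f(y))$. Let $\pi$ be the image of $m$, restricted to $\{x\in A\}$, under $(x,z)\mapsto(f(x),z)$. These are measures on $Z\times Z$ of total mass $\mu(A)$. For Borel sets $U,V\subset Z$, Proposition \ref{P:erg} gives
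\[
\pi_\ve(U\times V)=\int_{A\cap f^{-1}U}\Pi_\ve\one_{A\cap f^{-1}V}\,d\mu\longrightarrow\int_{A\cap f^{-1}U}\nu_x^+(V)\,d\mu=\pi(U\times V).
\]
Every open set $O\subset Z\times Z$ is a countable disjoint union of Borel rectangles, so $\liminf\pi_\ve(O)\ge\pi(O)$. Hence $\pi_\ve\to\pi$ weakly. In particular, for every $R>0$,
\begin{equation}\label{trunc}
\int_{\{x\in A\}}\min\{D,R\}^p\,dm^\ve\longrightarrow\int_{\{x\in A\}}\min\{d(f(x),z),R\}^p\,dm .
\end{equation}
Letting $A\nearrow M$ and $R\to\infty$, we obtain $\liminf I(\ve)\ge\int g_{\nu^+}\,d\mu$.

For the opposite bound we may assume $g_{\nu^+}\in L^1$. Let
\[
G=\{(x,z)\mid x\in A,\ d(f(x),z)\le R/2\}.
\]
If $D>R$, then $\max\{a,b\}>R/2$. If $x\notin A$, then $y\notin A$, up to an $m^\ve$-null set. In both cases
\[
D^p\le2^p\max\{a,b\}^p\le2^p\big(a^p\one_{G^c}(x,z)+b^p\one_{G^c}(y,z)\big).
\]
Thus $I(\ve)$ exceeds the left-hand side of \eqref{trunc} by at most $2^{p+1}\int_{G^c}d(f(x),z)^p\,dm$. This quantity does not depend on $\ve$, and tends to zero as $A\nearrow M$ and $R\to\infty$.
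\end{proof}

We can now combine the three lemmas.

\begin{proof}[Proof of Theorem \ref{T:markov}]
Since $M_0$ is invariant, $(\one_{M_0}\mu)P_t=\one_{M_0}(\mu P_t)$, and similarly for $M_+$. So the restrictions of $\mu$ to these two sets are subinvariant, and $h$ and $\nu^+$ are unchanged on them. As $I(\ve)$ is additive in $\mu$, we may treat the two restrictions separately. Lemma \ref{L:positive} settles the restriction to $M_+$.

The restriction to $M_0$ has no invariant set of finite positive measure. If some harmonic $\nu$ has $g_\nu\in L^1$, then $I(\ve)\to\int(1+h)g_\nu\,d\mu$ by Lemma \ref{L:decouple}, and $\nu$ is unique by Lemma \ref{L:exist}. If there is no such $\nu$, the infimum in \eqref{main} is infinite, and $I(\ve)\to\infty$ by Lemma \ref{L:exist}. In either case \eqref{main} follows from \eqref{reduce}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
The constant kernel $\nu_x=\delta_o$ is harmonic, so (i) follows from the uniqueness statement in Theorem \ref{T:markov}. In (ii), if $\mu(M)<\infty$, then $M_+=M$ and $\nu_x^+$ is the image of $\mu/\mu(M)$ under $f$. This gives the second formula.

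Let $\mu(M)=\infty$, so that $\mu(M_+)=0$ and $h=1$. It suffices to show that a harmonic $\nu$ with $g_\nu\in L^1$ is a.e.\ equal to a fixed Dirac mass. Define
\[
\omega(x)=\inf_{z\in Z}\int_Z\min\{1,d(z,z')\}^p\,\nu_x(dz').
\]
The infimum may be taken over a countable dense set, so $\omega$ is measurable. Moreover $0\le\omega\le\min\{1,g_\nu\}$, so $\omega\in L^1\cap L^2$. Harmonicity gives $P_t\omega\le\omega$ a.e., and the two sides have the same integral because $\mu P_t=\mu$. Hence $\omega\in\mathscr F=\{0\}$. Since
\[
\iint\min\{1,d(z',z'')\}^p\,\nu_x(dz')\,\nu_x(dz'')\le2^p\omega(x),
\]
the measure $\nu_x$ is a Dirac mass for a.e.\ $x$. For each Borel set $U\subset Z$, the function $x\mapsto\nu_x(U)$ is then a.e.\ the indicator of an invariant set, hence a.e.\ constant. Letting $U$ run through a countable generating algebra, we conclude that $\nu_x=\delta_c$ a.e.\ for some $c\in Z$.
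\end{proof}

\section{Limiting behaviour for arbitrary drifts: Proof of Theorem \ref{T:drift}}\label{S:drift}

We return to the H\"ormander semigroups and to Lebesgue measure. Except in Lemma \ref{L:example}, $f$ may take values in any complete separable metric space $(Z,d)$. So Theorem \ref{T:drift}, apart from the existence assertion in (b), also holds for such maps.

For Borel maps $u,u':\RN\to Z$, identified when they agree a.e., and for $v\in\RN$, we put
\[
\rho(u,u')=\|d(u,u')\|_p,\qquad\tau_u(v)=\rho(u(\cdot+v),u),\qquad T_tu=u\circ e^{tB}.
\]
The function $\tau_u:\RN\to[0,\infty]$ is subadditive. A change of variables gives
\begin{equation}\label{contr}
\rho(T_tu,T_tu')=e^{-t\tr/p}\rho(u,u').
\end{equation}
If $\gamma_t$ is the centred Gaussian measure with covariance $2C(t)$, then
\begin{equation}\label{Erho}
\sE_f(t)=\int_{\RN}\rho\big(f,f(e^{tB}\cdot+w)\big)^p\,\gamma_t(dw).
\end{equation}
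In the next four lemmas we assume that $\tr>0$, and in the first three that $f$ satisfies \eqref{H}.

\begin{lemma}\label{L:phi}
There is a unique $\vf$ such that $\rho(f,\vf)<\infty$ and $T_t\vf=\vf$ for all $t>0$. For some $C>0$, and all $v\in\RN$, $t>0$, it satisfies
\begin{equation}\label{tau}
\tau_\vf(v)\le C(1+|v|),\qquad\tau_\vf(v)=e^{-t\tr/p}\,\tau_\vf(e^{tB}v).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H}, $\sE_f(t)<\infty$ for a.e.\ $t\in(0,1)$. Fix such a $t$. By \eqref{Erho}, for large $R$ the set
\[
S=\{w\mid\rho(f,f(e^{tB}\cdot+w))\le R\}
\]
has positive Lebesgue measure. For $w,w'\in S$ we have
\[
e^{-t\tr/p}\,\tau_f(w-w')=\rho\big(f(e^{tB}\cdot+w),f(e^{tB}\cdot+w')\big)\le2R .
\]
By Steinhaus' theorem, $S-S$ contains a ball centred at the origin. Subadditivity then gives $\tau_f(v)\le C(1+|v|)$ for all $v$. Taking any $w\in S$, we also find
\[
\rho(f,T_tf)\le R+e^{-t\tr/p}\,\tau_f(w)<\infty .
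\]
This holds for a.e.\ $t\in(0,1)$. Since $\rho(f,T_{t+r}f)\le\rho(f,T_tf)+\rho(f,T_rf)$, it holds for every $t>0$.

The space $\{u\mid\rho(u,f)<\infty\}$ is complete for $\rho$, by the usual proof of the Riesz-Fischer theorem. By the above and \eqref{contr}, each $T_t$ is a strict contraction of this space into itself. Let $\vf$ be the unique fixed point of $T_1$. Then $T_t\vf$ is also fixed by $T_1$, whence $T_t\vf=\vf$. The inequality in \eqref{tau} follows from $\tau_\vf\le\tau_f+2\rho(f,\vf)$. The identity follows from \eqref{contr}, because $\vf(\cdot+v)=T_t\big(\vf(\cdot+e^{tB}v)\big)$.
\end{proof}

\begin{lemma}\label{L:rigid}
If $N\ge2$ and $p\lambda\le\tr$, then $\vf$ is a.e.\ constant.
\end{lemma}

\begin{proof}
Let $\lambda+i\xi$ be an eigenvalue of $B$. Put $t_0=2\pi/|\xi|$ if $\xi\ne0$, and $t_0=1$ otherwise. Taking the real or the imaginary part of an eigenvector, we find a unit vector $v\in\RN$ with $e^{t_0B}v=e^{t_0\lambda}v$. By \eqref{tau},
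\begin{equation}\label{scale}
\tau_\vf(rv)\le Ce^{-nt_0\tr/p}\big(1+e^{nt_0\lambda}|r|\big),\qquad r\in\R,\ n\in\mathbb N .
\end{equation}
Fix $z\in Z$ and let $u=\min\{1,d(\vf,z)\}$. We claim that $u$ is invariant under translations in the direction $v$. If $p\lambda<\tr$, this follows by letting $n\to\infty$ in \eqref{scale}.

Suppose that $p\lambda=\tr$. Then $\lambda>0$, and $p\ge N\ge2$ because $\tr\ge N\lambda$. Now \eqref{scale} gives $\|u(\cdot+rv)-u\|_p\le C|r|$. Since $p>1$, the distributional derivative $\partial_vu$ belongs to $L^p$. From $u=u\circ e^{t_0B}$ we get $\partial_vu=e^{t_0\lambda}(\partial_vu)\circ e^{t_0B}$. Hence, for every Borel set $A$,
\[
\int_A|\partial_vu|^p\,dX=e^{t_0(p\lambda-\tr)}\int_{e^{t_0B}A}|\partial_vu|^p\,dX=\int_{e^{t_0B}A}|\partial_vu|^p\,dX .
\]
If $A$ is a ball, the integral over $A$ thus equals the integral over $e^{-nt_0B}A$. The measure of the latter set tends to zero as $n\to\infty$. So $\partial_vu=0$, and the claim is proved.

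For any $w\in\RN$, the function $|u(\cdot+w)-u|^p$ is integrable by \eqref{tau}. It is also invariant under translations in the direction $v$, so it vanishes a.e. Therefore $u$ is a.e.\ constant. Letting $z$ run through a countable dense subset of $Z$, we conclude that so is $\vf$.
\end{proof}

In case (a) of Theorem \ref{T:drift} we let $\nu_X=\delta_c$, where $\vf=c$. In case (b) we have $\lambda>0$, and we let $\nu_X$ be the image of $\gamma$ under $W\mapsto\vf(X+W)$. In both cases we put $\Lambda=\int_{\RN}g_\nu\,dX$, so that $\frac2p\Lambda$ is the limit claimed in Theorem \ref{T:drift}(ii).

\begin{lemma}\label{L:exp}
We have $\Lambda<\infty$, and for every $t>0$
\begin{equation}\label{twosided}
\big(1-e^{-t\tr/p}\big)^p\Lambda\le\sE_f(t)\le\big(1+e^{-t\tr/p}\big)^p\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Since $\|P_tg_\nu\|_1=e^{-t\tr}\Lambda$, by \eqref{mink} it suffices to show that $\nu$ is harmonic and $\Lambda<\infty$. In case (a) this is clear. In case (b), \eqref{tau} gives
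\[
\Lambda^{1/p}\le\rho(f,\vf)+\Big(\int\tau_\vf^p\,d\gamma\Big)^{1/p}<\infty .
\]
Let $G$ and $W$ be independent random vectors with laws $\gamma_t$ and $\gamma$. Then $\int\nu_Y\,P_t(X,dY)$ is the law of $\vf(e^{tB}X+G+W)$. Since $T_t\vf=\vf$ a.e.\ and $G+W$ has a density, this is also the law of $\vf(X+e^{-tB}(G+W))$. The centred Gaussian vector $e^{-tB}(G+W)$ has covariance
\[
2\int_0^te^{-rB}Qe^{-rB^\star}dr+2\int_t^\infty e^{-rB}Qe^{-rB^\star}dr,
\]
so its law is $\gamma$. Thus $\nu$ is harmonic.
\end{proof}

The last lemma shows that the range in Lemma \ref{L:rigid} is optimal.

\begin{lemma}\label{L:example}
Suppose that $N=1$ or $p\lambda>\tr$. Then there is a bounded smooth $f:\RN\to\R$, with $\sN_{s,p}(f)<\infty$ for all $0<s<1$, for which $\vf$ is not a.e.\ constant.
\end{lemma}

\begin{proof}
Since $\lambda>0$, the formula $q(X)=\int_0^\infty|e^{-tB}X|^2dt$ defines a positive definite quadratic form. For $X\ne0$, the function $r\mapsto q(e^{rB}X)$ has derivative $|e^{rB}X|^2>0$ and range $(0,\infty)$. So $(r,\theta)\mapsto e^{rB}\theta$ is a diffeomorphism of $\R\times\{q=1\}$ onto $\RN\setminus\{0\}$. Define $\vf(e^{rB}\theta)=\theta_1$, the first coordinate of $\theta$. This function is bounded, smooth off the origin, non-constant, and fixed by every $T_t$. Let $f=\chi(q)\vf$, where $\chi$ is smooth, $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Then $f-\vf\in L^p$.

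We check that $\nabla f\in L^p$. If $N=1$, then $\nabla f$ has compact support. Otherwise, consider the compact set $S=\{e^{rB}\theta\mid0\le r\le1,\ q(\theta)=1\}$. From $\vf=\vf\circ e^{-nB}$ we get $|\nabla\vf|\le C\|e^{-nB}\|$ on $e^{nB}S$. Since $p\lambda>\tr$, it follows that
\[
\int_{\{q\ge1\}}|\nabla f|^p\,dX\le C\sum_{n\ge0}e^{n\tr}\|e^{-nB}\|^p\le C\sum_{n\ge0}(1+n)^{Np}e^{n(\tr-p\lambda)}<\infty .
\]
Hence $\tau_f(v)\le C|v|$. Moreover $\langle BX,\nabla f\rangle$ is smooth with compact support, so $\rho(f,T_tf)\le Ct$. By \eqref{Erho}, for $0<t\le1$,
\[
\sE_f(t)^{1/p}\le\rho(f,T_tf)+\Big(\int\tau_f^p\,d\gamma_t\Big)^{1/p}\le C\sqrt t .
\]
Thus \eqref{H} holds for every $\sigma<1$. By Lemma \ref{L:exp}, $\sE_f$ is bounded, and so $\sN_{s,p}(f)<\infty$ for $0<s<1$.
\end{proof}

All the ingredients are now in place.

\begin{proof}[Proof of Theorem \ref{T:drift}]
If $\tr=0$, Lebesgue measure is invariant. Since $P_t(X,\cdot)$ has a strictly positive density, every invariant set is null or has null complement. So (i) follows from Corollary \ref{C:main}(ii).

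If $\tr>0$, then \eqref{twosided} shows that $\sE_f$ is bounded and tends to $\Lambda$ as $t\to\infty$. Hence $I(\ve)\to\Lambda$, and (ii) follows from \eqref{reduce} and Lemmas \ref{L:phi}--\ref{L:example}.

Finally, let $\tr<0$, and let $\widetilde\sE_f$ be the energy associated with the pair $(Q,-B)$. For this pair $C(t)$ is replaced by $e^{-tB}C(t)e^{-tB^\star}>0$. The substitution $Y=e^{tB}X+w$ in \eqref{Erho} therefore gives
\[
\widetilde\sE_f(t)=e^{t\tr}\sE_f(t).
\]
In particular, $f$ satisfies \eqref{H} for $(Q,-B)$, and the second assertion in (iii) follows from (ii). Let $\widetilde\Lambda$ be the constant of Lemma \ref{L:exp} for that pair. If $f$ is not a.e.\ constant, then $\widetilde\sE_f(t)>0$, so $\widetilde\Lambda>0$ by the upper bound in \eqref{twosided}. The lower bound gives
\[
\sE_f(t)\ge\big(e^{t|\tr|/p}-1\big)^p\,\widetilde\Lambda ,
\]
and hence $\sN_{s,p}(f)=\infty$ for all $s>0$.
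\end{proof}

\begin{remark}\label{R:rate}
When $\tr>0$, the bounds \eqref{twosided} show that $\sE_f(t)-\Lambda$ decays exponentially. By \eqref{H} and dominated convergence,
\[
\lim_{s\to0^+}\Big(\sN_{s,p}(f)^p-\frac{2\Lambda}{sp}\Big)=\int_0^1\frac{\sE_f(t)}t\,dt+\int_1^\infty\frac{\sE_f(t)-\Lambda}t\,dt\in\R .
\]
In particular, the convergence in Theorem \ref{T:drift}(ii) takes place at the rate $O(s)$.
\end{remark}

\section{On the hypotheses of Theorem \ref{T:markov}}\label{S:sharp}

The two structural assumptions in Theorem \ref{T:markov} are $\mu P_t\le\mu$ and $P_t1=1$. In this section we show that each of them is needed for the existence of the limit. We write $\ve=sp/2$, and $\Gamma$ is Euler's function.

\begin{example}
The condition \eqref{sub} cannot be replaced by $\mu P_t\le\kappa\mu$ for any $\kappa>1$. Let $M=\R$ and $P_t(x,\cdot)=\delta_{x+t}$. For $0<\eta<1$ let $d\mu=w\,dx$, where
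\[
w(x)=1+\eta\sin\log\log(e+|x|).
\]
Then $\mu P_t\le\frac{1+\eta}{1-\eta}\,\mu$. Take $f=\one_{[0,1]}$. We have $\sE_f(t)\le4t$, so \eqref{H} holds. As $t\to\infty$,
\[
\sE_f(t)=\int_0^1\big(w(x)+w(x-t)\big)\,dx=c_0+\eta\sin\log\log t+o(1)
\]
for a constant $c_0$. The substitution $t=e^{r/\ve}$ gives
\[
I(\ve)=\int_0^\infty e^{-r}\sE_f(e^{r/\ve})\,dr=c_0+\eta\,\Im\big(\Gamma(1+i)\ve^{-i}\big)+o(1).
\]
Since $\Gamma(1+i)\neq0$, this has no limit as $\ve\to0^+$. By \eqref{reduce}, neither has $s\,\sN_{s,p}(f)^p$.
\end{example}

\begin{example}\label{E:kill}
The condition $P_t1=1$ cannot be replaced by $P_t1\le1$. Let $M$ be the disjoint union of the intervals $[0,e^k)$, $k\ge1$. On the $k$-th interval put
\[
d\mu=c_ke^{-k}dx,\qquad c_k=2+\sin\log k,\qquad f(x)=e^{-k}x,
\]
and let $P_t(x,\cdot)$ be $\delta_{x+t}$ if $x+t<e^k$, and zero otherwise. Then \eqref{sub} holds, and
\[
\sE_f(t)=\sum_{k\ge1}c_k\,(te^{-k})^p\,(1-te^{-k})_+ .
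\]
For $0<\ve<p$, integrating term by term and recognising a Riemann sum, we find
\[
\ve\,\sN_{s,p}(f)^p=\frac{\ve\sum_{k\ge1}c_ke^{-k\ve}}{(p-\ve)(p+1-\ve)}=\frac{2+\Im\big(\Gamma(1+i)\ve^{-i}\big)}{p(p+1)}+o(1).
\]
Again the seminorms are finite and the limit does not exist.
\end{example}

The function in Example \ref{E:kill} is not in $L^p$, and this is unavoidable by the next result. For heat semigroups on complete manifolds of infinite volume it is due to \cite{CG} when $p=2$ and $f$ is real-valued, and to \cite{Pi} in general.

\begin{proposition}\label{P:kill}
In Theorem \ref{T:markov}, replace $P_t1=1$ by $P_t1\le1$, and let $\vartheta=\lim_{t\to\infty}P_t1$. As before, let $M_+$ be the essential union of the sets $A$ of finite measure with $P_t\one_A=\one_A$ a.e.\ for all $t$. If $f$ satisfies \eqref{H} and $d(f,o)\in L^p$ for some $o\in Z$, then
\[
\lim_{s\to0^+}s\,\sN_{s,p}(f)^p=\frac2p\left\{\int_{M_0}(\vartheta+h)\,d(f,o)^p\,d\mu+\int_{M_+}g_{\nu^+}\,d\mu\right\}.
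\]
\end{proposition}

\begin{proof}
For each $t$ we have $P_t(x,M_+)=1$ for a.e.\ $x\in M_+$, and $P_t(x,M_+)=0$ for a.e.\ $x\in M_0$. So the two restrictions of $\mu$ can again be treated separately. For the restriction to $M_+$, we send the missing mass to an additional absorbing point of measure zero. This preserves \eqref{sub}, and Lemma \ref{L:positive} applies.

Now let $\mu(M_+)=0$. If $u\in L^2$ is fixed by every $P_t$, the computation in Proposition \ref{P:erg} gives
\[
\int|u(x)-u(y)|^2\,d(\mu\otimes P_t)+\int u^2(1-P_t1)\,d\mu\le0 .
\]
Hence each set $A=\{|u|>\delta\}$ satisfies $P_t\one_A=\one_A$ a.e., and so $u=0$. The rest of that proof is unchanged, and shows that $\Pi_\ve\to0$ strongly in $L^2$. We repeat the proof of Lemma \ref{L:decouple} with $\nu_x=\delta_o$. Both marginals of $\mu\otimes\Pi_\ve$ are at most $\mu$, so \eqref{minzero} still holds. The only difference is that
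\[
\int a^p\,dm^\ve=\int_Md(f,o)^p\,\Pi_\ve1\,d\mu\longrightarrow\int_M\vartheta\,d(f,o)^p\,d\mu .
\]
Together with \eqref{hlim} and \eqref{reduce}, this gives the result.
\end{proof}

\end{document}
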